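\documentclass[prl,onecolumn,floats]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\|#1\|_{\rm HS}}
\newcommand{\stn}[1]{\|#1\|_{\rm st}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Ergodicity and Hartree relaxation below the mean-field instability in a
minimal model of frustration-limited domains}.
Geissler and Reichman\cite{gr,reply} have asked whether a scalar field in three
dimensions, with energy (in units of $k_{\rm B}T$)
\begin{equation}
{\cal H}[\phi]=\int dx\left[\frac12\phi\left(\tau+k_0^{-2}(\nabla^2+k_0^2)^2\right)\phi
+\frac{\lambda}{4!}\phi^4\right],
\label{H}
\end{equation}
forms a glass when it evolves according to
\begin{equation}
\frac{\partial\phi}{\partial t}=-\frac{\delta{\cal H}}{\delta\phi}+\eta,
\qquad \E\,\eta(x,t)\eta(x',t')=2\delta(x-x')\delta(t-t').
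\label{langevin}
\end{equation}
Their simulations at $\lambda=1$ indicated that it does not. Quenches below the
first order transition at $\tau_{\rm tr}$ led to coarsening. Above it,
relaxation was nearly exponential, with a slowest rate close to the Hartree
value $r$, the positive solution of
\begin{equation}
r=\tau+\frac{\lambda\sigma}{2},\qquad
\sigma=\int\frac{d^3k}{(2\pi)^3}\frac{1}{r+k_0^{-2}(k^2-k_0^2)^2}.
\label{hartree}
\end{equation}
A simulation cannot exclude trapping in larger systems, at longer times, or
from other initial states, and Ref.~\cite{reply} left open the possibility of a
glass as $\lambda\to\infty$. Here we prove exponential relaxation, uniformly in
the volume and the initial state, at every coupling and in a range of negative
$\tau$. At fixed $\tau$ and $k_0$ this range includes the limit
$\lambda\to\infty$. At weak coupling we also prove that the Hartree rate is
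asymptotically the exact spectral gap.

First, we recall what earlier methods provide. The stripe glass of Schmalian and
Wolynes\cite{sw,comment} and its later developments\cite{glass} rest on replica
or mode-coupling closures. Brazovskii's Hartree
theory\cite{braz,hs} predicts $\tau_{\rm tr}\approx-2.03\,\tau_*$ at weak
coupling, where $\tau_*=(\lambda k_0^2/8\pi)^{2/3}$. These calculations carry no
rigorous error bounds. Convexity\cite{be} gives a relaxation rate of at least
$\tau$, which is useful only for $\tau>0$. For the ordinary $\phi^4$ model,
exponential ergodicity is known up to the critical point\cite{bd,pw}, but this
rests on ferromagnetic correlation inequalities that are unavailable for
(\ref{H}). Bounds on the linearized flow, a strategy that we borrow, give
ergodicity of that model at large positive mass\cite{kt,dhyz}. For the
Swift-Hohenberg equation, stabilization by a single scalar noise was proved in
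\cite{bby}. We know of no published proof of a volume-independent relaxation
rate for (\ref{langevin}) at any $\tau\le0$, where the restoring force must come
entirely from fluctuations.

To state the result, take a periodic cube of side $L$, write $\|\cdot\|$ for the
$L^2$ norm, and put $\kappa=\sqrt r/k_0$. Let $R_t$ be the derivative of
$\phi(t)$ with respect to the initial configuration at fixed noise.
{\em For all $L\ge L_0$, every continuous initial configuration, every $v$ and
all $t\ge0$,
\begin{equation}
\E\|R_tv\|^2\le Me^{-2\gamma t}\|v\|^2
\label{main}
\end{equation}
in each of the following cases.

{\rm(A)} $\lambda,k_0>0$ are arbitrary, $\tau\ge-c_0r$ and $\gamma=c_0r$, where
$c_0>0$ is a numerical constant.

{\rm(B)} $0<\delta\le\frac12$, $\kappa$ is smaller than some
$\kappa_\delta>0$, $\tau>-\frac73r$ and $\gamma=(1-\delta)r$.

\noindent Here $L_0$ depends only on $\tau,\lambda,k_0,\delta$, and
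$M\le C[\ln(3+1/\kappa)]^C$ with $C$ depending only on $\delta$.}

Case (A) contains the region
$\tau\ge-c\max\{(\lambda k_0^2)^{2/3},(\lambda k_0^{3/2})^{4/5}\}$ for a
numerical $c>0$. As $\lambda\to\infty$ at any fixed $\tau$ and $k_0$, the
relaxation rate therefore grows as $\lambda^{4/5}$ and no glass forms. Case (B)
extends, as $\lambda\to0$, down to
$\tau=-\frac73(\frac{3}{10})^{2/3}\tau_*\approx-1.05\,\tau_*$, about halfway to
the predicted transition. In both cases every connected equilibrium
autocorrelation function decays at least as fast as $e^{-\gamma t}$. In case
(B) the correlation function at the allowed wave vector nearest the sphere
$|k|=k_0$ obeys
\begin{equation}
e^{-(1+\delta)rt}\le C_k(t)/C_k(0)\le e^{-(1-\delta)rt}
\qquad\mbox{for all }t\ge0,
\label{twosided}
\end{equation}
which leaves no room for a plateau or a stretched tail. We derive these
consequences after proving (\ref{main}).

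We begin the proof by measuring lengths in units of $1/k_0$, times in units of
$1/r$, and $\phi$ in units of $\sqrt\sigma$. In doing so we replace the integral
in (\ref{hartree}) by the sum over allowed wave vectors. The resulting change in
$r$ vanishes as $L\to\infty$ and does not affect the claims. We take $L$ so
large that the sums below obey the same bounds as the corresponding integrals.
Equation (\ref{langevin}) becomes
\[
(\partial_t+A)\phi=-\frac g3(\phi^3-3\phi)+\sqrt{2\epsilon}\,\xi,\qquad
A=1+K^2,\quad K=\frac{\nabla^2+1}{\kappa},\quad g=1-\frac\tau r>0 .
\]
Here $\xi$ is unit white noise and $\epsilon L^{-3}\sum_kA(k)^{-1}=1$, so that
$\epsilon\asymp\kappa^{-1}$ for $\kappa\le1$ and $\epsilon\asymp\kappa^{-3/2}$
for $\kappa\ge1$. With $\|f\|_A=\|A^{1/2}f\|$, the Schwarz inequality gives
\begin{equation}
\epsilon\|f\|_\infty^2\le\|f\|_A^2,\qquad
\epsilon\|f\|_4^4\le\|f\|^2\|f\|_A^2 .
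\label{sob}
\end{equation}
No renormalization is needed. The cubic term is monotone and subcritical, so by
standard theory\cite{dz} the solution is global and continuous, and is
differentiable in the data and the noise with finite moments of all orders.

We start the dynamics at $t=-1$. The perturbation $u$ solves
\[
(\partial_t+A+V)u=0,\qquad V=g(\phi^2-1),\qquad u(-1)=v,
\]
where we may take $v$ smooth with $\|v\|=1$. Its mean square
$N(t)=\E\|u(t)\|^2$ satisfies
\begin{equation}
N'\le-2N-2g\,\E\int(\phi^2-1)u^2\le2(g-1)N .
\label{N}
\end{equation}
This settles $g\le\delta$, and we assume $\delta\le g\le\frac{10}3$ from now on
(with $\delta=\frac12$ in case (A)). By the Markov property it suffices to prove
the required decay of $N$ at a single time, uniformly in the initial data, and
then to iterate. Constants $c,C>0$ may depend on $\delta$, but not on $\kappa$,
$g$, $L$ or the initial data.

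Our estimates must be local in space, because a large system always contains
rare unstable regions. Let $\ell=\max(\kappa^{-1},\kappa^{-1/2})$, and let
$\chi=\chi_z$ be the periodic sum of $\exp[-\alpha(1+|x-z|^2/\ell^2)^{1/2}]$,
where $\alpha\le\frac18$ is a small numerical constant. Define
\[
\Omega=\int\chi^2\asymp\ell^3,\qquad
\av F=\av F_z=\Omega^{-1}\int\chi_z^2F,\qquad\mbox{so that}\quad
\int\av F_z\,dz=\int F .
\]
All bounds will be uniform in $z$. We have
$|\nabla^j\chi|\le C\alpha\ell^{-j}\chi$ for $j=1,2$ and
$\|\nabla f\|^2\le(1+\kappa)\|f\|_A^2$. Hence
$\|(\chi^{\mp1}K\chi^{\pm1}-K)f\|\le C\alpha\|f\|_A$, and
\begin{equation}
(\chi^2f,Af)\ge(1-C\alpha)\|\chi f\|_A^2
\label{comm}
\end{equation}
with $C$ numerical. If $(\partial_t+A+V)f=F$ on $[s,t]$, multiplication by
$\chi^2f$ now gives, for every realization of the noise,
\begin{equation}
\sup_{[s,t]}\|\chi f\|^2+\int_s^t\left(\|\chi f\|_A^2+\|\chi\phi f\|^2\right)
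\le Ce^{C(t-s)}\Big[\|\chi f(s)\|^2+\int_s^t\|A^{-1/2}\chi F\|^2\Big].
\label{lin}
\end{equation}
This also holds with $\chi=1$, and with the last integral replaced by
$(\int_s^t\|\chi F\|)^2$. By (\ref{sob}) and (\ref{lin}),
$\int_0^t\|\chi u\|_4^4\le Ce^{Ct}\epsilon^{-1}\|\chi v\|^4$. Applying the
Schwarz inequality to $\iint\chi_z^3|F|u^2$ and integrating over $z$, we obtain
for any random field $F$
\begin{equation}
\E\int_0^t\!\!\int|F|u^2\le Ce^{Ct}(\Omega/\epsilon)^{1/2}
\sup_z\Big(\E\int_0^t\av{F^2}_z\Big)^{1/2}.
\label{holder}
\end{equation}

Following \cite{dd}, we write $\phi=Z+w$ for $t\ge0$. The Hartree field $Z$ is
the stationary solution of $(\partial_t+A)Z=\sqrt{2\epsilon}\,\xi$, with $Z(0)$
drawn independently of $\xi$. It has covariance $\epsilon A^{-1}$, and $\E Z^2=1$.
The remainder obeys
\begin{align}
\tfrac12\partial_t\av{w^2}&=-\Omega^{-1}(\chi^2w,Aw)-\tfrac g3\av{w(\phi^3-3\phi)},
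\label{energy}\\
w(\phi^3-3\phi)&=w^4+3Zw^3+3(Z^2-1)w^2+(Z^3-3Z)w
\ge\tfrac14w^4-3w^2+(Z^3-3Z)w .
\label{quartic}
\end{align}
Thus $m=\E\av{w^2}$ satisfies $m'\le C-cm^2$. The same holds on $[-1,0]$ if $Z$
is replaced there by the linear solution that vanishes at $t=-1$. As in
\cite{mw}, this inequality bounds $\E\av{\phi(0)^2}$ regardless of the initial
data. Consequently
\begin{equation}
\E\av{\phi(t)^2}+\E\int_t^{t+1}\left(\av{w^4}+\Omega^{-1}\|\chi w\|_A^2\right)\le C
\qquad(t\ge0).
\label{apriori}
\end{equation}
The argument applies equally with the weight $\chi^{1/2}$.

The remaining tool is Gaussian calculus\cite{nualart}, which we use in the
manner of Nourdin and Peccati\cite{np}. Let $D$ be the gradient with respect to
a family of standard Gaussian variables and $D^*$ its adjoint. If $Z$ is linear
in these variables, then
\[
\E\,ZG=\E(DZ,DG),\qquad D^*(G\,DZ)=GZ-(DG,DZ).
\]
We also have the Poincar\'e inequality ${\rm Var}\,G\le\E|DG|^2$ and the bound
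$\E(D^*U)^2\le\E|U|^2+\E\hs{DU}^2$, where HS denotes the Hilbert-Schmidt norm.
Finally, all $L^p$ norms ($2\le p<\infty$) of a quadratic polynomial with values
in a Hilbert space are comparable.

Let $D_s$ act on the noise after time $s\ge0$, and let
$Z_s(t)=Z(t)-e^{-(t-s)A}Z(s)$ be the part of $Z$ generated by that noise. For
fixed $(t,x)$ its gradient is the function
\[
h(t',x')=\sqrt{2\epsilon}\,e^{-(t-t')A}(x-x'),\qquad s<t'<t .
\]
Writing $\stn{\cdot}$ for the $L^2$ norm in $(t',x')$, we have
$\sigma_s\equiv\E Z_s^2=\stn h^2\in[1-e^{-2(t-s)},1]$. For a random field $f$
put $\Gamma_f(t,x)=(D_sf(t,x),h)$. Differentiating the equation of motion in the
direction $h$ gives
\begin{equation}
\Gamma_\phi=\sigma_s+\Gamma_w,\qquad\Gamma_w=-\iint hVj,\qquad
\mbox{where }(\partial_t+A+V)j=h,\ \ j(s)=0 .
\label{Gw}
\end{equation}
Similarly $(\partial_t+A+V)D_su=-2g\phi u\,D_s\phi$. By (\ref{lin}) the operator
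$D_s\phi(t)$ has squared norm at most $C\epsilon e^{C(t-s)}$, while
multiplication by a function $F$ satisfies $\hs{A^{-1/2}F}^2=\|F\|^2/\epsilon$.
Summing (\ref{lin}) over an orthonormal basis of directions therefore yields
\begin{equation}
\hs{D_su(t)}^2+\int_s^t\hs{A^{1/2}D_su}^2\le Ce^{C(t-s)}\int_s^t\|\phi u\|^2 .
\label{Du}
\end{equation}

We can now treat intermediate and strong coupling. Since (B) with
$\delta=\frac12$ implies (A) for $\kappa<\kappa_{1/2}$, we need (A) only when
$\kappa$ exceeds a numerical constant. Then $\Omega/\epsilon\le C$. For
$t\in[1,2]$ take $s=t-t_0$, with $t_0<1$ to be chosen; $\sigma_s$ then depends
on $t_0$ but not on $t$. Integration by parts gives
\[
\E\,Z_s\phi u^2=\E(\sigma_s+\Gamma_w)u^2+2\E\,\phi u\Gamma_u .
\]
We integrate over $x$ and $t\in[1,2]$, and put
$I=\E\int_{-1}^2\|\phi u\|^2\le C$. The left side is at most $C\sqrt I$, by the
Schwarz inequality and (\ref{holder}) with $F=Z_s^2$. The last term is at most
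$CI$ in magnitude, by (\ref{Du}) and $\|\Gamma_u\|\le\hs{D_su}$. The second form
of (\ref{lin}) gives $\stn j^2+\stn{\phi j}^2\le Ct_0\sigma_s$, so that
\[
|\Gamma_w|\le C(t_0\sigma_s)^{1/2}\left(\stn{h\phi}+\stn h\right).
\]
By (\ref{apriori}), $\E\av{\Gamma_w^2}\le Ct_0\sigma_s^2$, and (\ref{holder})
bounds the contribution of $\Gamma_w$ by $C\sqrt{t_0}\,\sigma_s$. Altogether
\[
\int_1^2N\le C\sqrt{t_0}+C\sqrt I/(1-e^{-2t_0}).
\]
By (\ref{N}), $\tilde N=e^{-2(g-1)(t+1)}N$ is nonincreasing and
$\tilde N(2)\le1-cI$. For a small numerical value of $t_0$ we conclude that
$\tilde N(2)\le\min(1-cI,\frac14+C\sqrt I)\le1-c'$. Hence
$N(2)\le(1-c')e^{6(g-1)}$, which is bounded away from $1$ if $g-1$ is at most a
small numerical constant. This proves (A), given (B).

We turn to weak coupling. Put $\Lambda=\ln(1/\kappa)$ and
$T=(16/\delta)\ln\Lambda$. We consider only times $t\le nT$, where $n=n(\delta)$
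will be fixed at the end, so that $e^{Ct}$ is at most a power of $\Lambda$. We
call a quantity {\em negligible} if it is $O(\kappa^p)$ for some $p>0$,
uniformly in $g$, $L$, $z$ and the initial data. The constants $c,C$ will not
depend on $n$. The proof has two steps. We show that $\phi$ approaches $Z$ from
any initial state, and then that $u$ decays at the Hartree rate once it has done
so.

Both steps exploit the thinness of the shell of soft modes. The bubble
${\cal B}(q)=\epsilon L^{-3}\sum_kA(k)^{-1}A(k+q)^{-1}$ is at most $1$. In
bipolar coordinates the corresponding integral is at most
$C\epsilon|q|^{-1}(\int_0^\infty k\,dk/A)^2\le C\kappa/|q|$. Let
$1\le Q\le\kappa^{-1/2}$, and let $\Pi$ project on wave vectors $|q|\le Q\kappa$.
Outside this ball ${\cal B}\le C/Q$. We claim that
\begin{equation}
\E\|\Gamma_f-\Pi(Z_sf)\|^2\le\frac CQ\,\E\left(\|f\|^2+\hs{A^{1/2}D_sf}^2\right).
\label{stein}
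\end{equation}
Indeed, for a function $F$ with $\Pi F=0$,
\[
\Big|\int F\Gamma_f\Big|\le\hs{A^{1/2}D_sf}\,\hs{A^{-1/2}FD_sZ_s},\qquad
\hs{A^{-1/2}FD_sZ_s}^2\le\sum_q{\cal B}(q)|F_q|^2\le\frac CQ\|F\|^2 .
\]
This bounds $(1-\Pi)\Gamma_f$. Next let $F_i$ be a real orthonormal basis of the
range of $\Pi$. The component of $Z_sf-\Gamma_f$ along $F_i$ is
$D_s^*(\int F_if\,D_sZ_s)$, whose mean square is at most
$\epsilon\,\E\int F_i^2(f^2+|D_sf|^2)$. Since
$\epsilon\sum_iF_i^2\le CQ^3\kappa^2\le C/Q$, the claim follows. We have used
only that the covariance of $Z_s$ is at most $\epsilon A^{-1}$.

For the first step we apply (\ref{stein}) to the whole of $Z$. In this step,
therefore, $D$ acts on $Z(0)$ and on the noise after time $0$, and
$\Gamma_w=(Dw,DZ)$. Define the deterministic fields $a=\E\,wZ=\E\,\Gamma_w$ and
$X=\E\,w^2\ge a^2$, and let $\theta=\Gamma_w-a$. We have
$(\partial_t+A+V)Dw=-V\,DZ$, $Dw(0)=-DZ(0)$ and $|DZ|=1$. Multiply by
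$\chi^2Dw$ and use $|V||Dw|\le\frac g2(\phi^2+1)(1+|Dw|^2)$. With
(\ref{apriori}) this gives $\E\int_0^t\hs{A^{1/2}\chi Dw}^2\le Ce^{Ct}\Omega$,
which controls the right side of (\ref{stein}) for $f=\chi w$.

The derivatives of $w(t)$ and $Z(t)$ with respect to all the Gaussian variables,
including the noise on $[-1,0]$, have squared operator norm at most
$C\epsilon e^{Ct}$. By the Poincar\'e inequality, the variances of the
components of $\Pi(Z\chi w)$ then sum to at most
$C\epsilon e^{Ct}(Q\kappa)^3\Omega$. Taking $Q=\kappa^{-1/2}$, we find that
$\Omega^{-1}\E\int\|\chi\Gamma_w-\Pi(\chi a)\|^2dt$ is negligible. Separating
the mean from the fluctuation shows that
\begin{equation}
\E\int\av{\theta^2}\,dt\quad\mbox{and}\quad
\Omega^{-1}\int\|(1-\Pi)\chi a\|^2dt\quad\mbox{are negligible.}
\label{selfav}
\end{equation}

Let $\simeq$ denote equality up to a field $F$ for which $\int\av{|F|}dt$ is
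negligible. Integration by parts, with (\ref{apriori}) and (\ref{selfav}), gives
\begin{equation}
\begin{gathered}
\E Zw^3=3aX+3\E\theta w^2\simeq3aX,\qquad
\E Z^2w^2=X+2a^2+2\E\theta Zw\simeq X+2a^2,\\
\E Z^3w=3a+\E\theta Z^2\simeq3a .
\end{gathered}
\label{wick}
\end{equation}
The moment $\E w^4$ cannot be factorized in this way, since $w$ may contain an
arbitrary pattern. To isolate it, let $\bar a$ be the point of $[-2,0]$ nearest
to $a$, and put $d=a-\bar a$ and $y=w-\bar aZ$. Expanding and using
(\ref{wick}),
\begin{equation}
\tfrac13\E\left[w(\phi^3-3\phi)-y^4\right]\simeq
a^2(a+1)(a+2)-d^4+(2a^2+3a-2d^2)(X-a^2).
\label{poly}
\end{equation}
We claim that for some numerical $\nu<\frac3{10}$ the right side is at least
\begin{equation}
-\nu X-\beta\,\E y^2+\tfrac12\beta^2,\qquad
\beta=\max(0,-3a-2a^2-\nu)\le1 .
\label{polybound}
\end{equation}
If $a\notin[-2,0]$, then $\beta=0$, $a^2(a+1)(a+2)\ge d^4$ and
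$2a^2+3a\ge2d^2$, and the claim is clear. If $b=-a\in[0,2]$, then $d=0$ and
$\E y^2=X-a^2$. Since $\nu+2a^2+3a+\beta\ge0$, it remains to check that
$b^2[\nu+(1-b)(2-b)]\ge\beta^2/2$. When $\beta=0$ this holds for
$\nu\ge\frac14$. When $\beta>0$ and $\nu\ge0.28$ we have $0.1\le b\le1.4$, and the
condition reads
\[
b^4-3b^3+(\tfrac52+\nu)b^2-3\nu b+\tfrac12\nu^2\le0 .
\]
At $\nu=\frac3{10}$ this polynomial equals
\[
(b-\tfrac23)^2\left(b^2-\tfrac53b+\tfrac2{15}\right)+\tfrac1{54}(b-0.77).
\]
The second factor is negative on $[0.1,1.4]$. On $[0.77,1.4]$ it is at most
$-0.24$, while $(b-\frac23)^2>0.1(b-0.77)$. The polynomial is thus strictly
negative on $[0.1,1.4]$, and remains so for slightly smaller $\nu$. This proves
the claim.

We next show that
\begin{equation}
\av{y^4-3\beta y^2+\tfrac32\beta^2}\ge-C{\cal E},\qquad
\mbox{with ${\cal E}\ge0$ and $\E\int{\cal E}\,dt$ negligible.}
\label{kurt}
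\end{equation}
This says that no pattern built from soft modes has a kurtosis below the value
$3/2$ familiar for lamellae\cite{braz}. Put $\zeta=\kappa^{1/8}$ and
$|f|_p=\Omega^{-1/p}\|f\|_p$. Let $P$ project on $|k^2-1|\le\zeta$. Let $J$ be
convolution with a Schwartz kernel of unit mass and width $1/\zeta$, whose
transform vanishes for $|k|>\zeta$. Define
\[
Y=P(\chi^{1/2}w)-J(\chi^{1/2}\bar a)\,PZ,\qquad\tilde\beta=J(\chi\beta),
\]
\[
{\cal E}=\zeta+|\chi^{1/2}y-Y|_4+|(\nabla^2+1)Y|_4+|\chi\beta-\tilde\beta|_2 .
\]
Three observations show that $\E\int{\cal E}\,dt$ is negligible.
(i) The embedding $H^2\subset L^4$ gives
$|(1-P)f|_4+|(\nabla^2+1)Pf|_4\le C\kappa^{1/8}\Omega^{-1/2}\|f\|_A$, and we apply
(\ref{apriori}) to $f=\chi^{1/2}w$.
(ii) The fields $(1-P)Z$ and $(\nabla^2+1)PZ$ have variances at most
$C\kappa/\zeta$ and $\zeta^2$, and each derivative falling on $J$ brings a
factor $\zeta$.
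(iii) By (\ref{selfav}), a translation by at most $\kappa^{-1/4}$ changes
$\chi a$ and $\chi$ negligibly in the time-integrated norm $|\cdot|_2$. The same
is true of $\chi\beta$ and $\chi\bar a$, which are Lipschitz functions of the
pair $(\chi,\chi a)$. It is true of $\chi^{1/2}\bar a$ in the norm $|\cdot|_4$,
because increments obey
$|\Delta(\chi^{1/2}\bar a)|^2\le C(|\Delta(\chi\bar a)|+|\Delta\chi|)$. Hence $J$
changes these functions negligibly.

The spectrum of $Y^2-\tilde\beta$ lies in $|k|\le2+4\zeta$. Integrating by
parts, we obtain
\[
\frac43\int Y^4-\frac43\int Y^3(\nabla^2+1)Y=\|\nabla(Y^2)\|^2
\le\left[(2+4\zeta)\|Y^2-\tilde\beta\|+\zeta\|\tilde\beta\|\right]^2 .
\]
If $\av{y^4}\le9$ and ${\cal E}\le1$, this gives
$\av{y^4}\le3\av{(y^2-\beta)^2}+C{\cal E}$, which is (\ref{kurt}). In the other
cases (\ref{kurt}) is immediate, since its left side is always at least
$-\frac34$ and is positive when $\av{y^4}>9$.

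Now insert (\ref{comm}) and (\ref{poly})--(\ref{kurt}) into (\ref{energy}).
Up to a term with negligible time integral,
$m'\le-2(1-C\alpha-g\nu)m$. Because $g\nu\le\frac{10}3\nu<1$, the rate is
positive for small $\alpha$. The fourth moment then follows by integrating
(\ref{energy}) and using (\ref{quartic}), since $\E(Z^3-3Z)w\simeq0$. Thus
\begin{equation}
\E\av{w(s)^2}_z+\E W_z^4\le Ce^{-cs}+\mbox{negligible},\qquad
W_z=\Big(\int_s^{s+T}\av{w^4}_z\Big)^{1/4}.
\label{close}
\end{equation}
We must still exclude that $u$ concentrates where $W_z$ is large. By (\ref{sob})
and (\ref{lin}), $W_z$ is a Lipschitz function of the Gaussian variables with
constant $Ce^{C(s+T)}(\epsilon/\Omega)^{1/4}$. Since
$\epsilon/\Omega\asymp\kappa^2$, its variance is negligible. Moreover
$U_z=\av{u(s)^2}_z$ is at most $Ce^{Cs}\av{v^2}_z$ for every realization of the
noise. From $W_z^2\le2(\E W_z)^2+2(W_z-\E W_z)^2$ we conclude that
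\begin{equation}
\E\int U_zW_z^2\,dz\le Ce^{-cs}N(s)+\mbox{negligible}.
\label{UW}
\end{equation}

In the second step we follow $u$ over $[s,s+T]$, and $\Gamma$ again refers to
$D_s$. Call a term {\em harmless} if the integral of its magnitude over this
interval is at most $e^{CT-cs}N(s)$ plus a negligible quantity. Powers of
$\Lambda$ are absorbed in $e^{CT}$. Call a field $F$ {\em tiny} if
$\sup_z\E\int\av{F^2}_z\,dt=O(\kappa^4)$. By (\ref{holder}), $\E\iint|F|u^2$ is
then negligible. Gaussian tails show that, apart from tiny fields, $Z_s^2$ is
bounded by $\Lambda^2$ and $(Z-Z_s)^2$ by $\Lambda^2e^{-2(t-s)}$. Integrating by
parts in $\phi^2\ge Z_s(2\phi-Z_s)$, we obtain
\begin{equation}
\E\int\phi^2u^2\ge\sigma_sN+2\E\int\Gamma_wu^2
+2\E\int(2\phi-Z_s)u\,\Gamma_u .
\label{key}
\end{equation}
The first term is the Hartree mass. We show that the other two cannot reduce it
appreciably.

In the last term take $Q=e^{c_1s}$, with $c_1>0$ small. By (\ref{lin}),
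(\ref{Du}) and (\ref{stein}), replacing $\Gamma_u$ by $\Pi(Z_su)$ makes an
integrated error of at most $Q^{-1/2}e^{CT}N(s)$ plus a negligible quantity,
which is harmless. Since $2\phi-Z_s=Z_s+2(Z-Z_s+w)$, completing the square gives
\[
2\int(2\phi-Z_s)u\,\Pi(Z_su)\ge-4\|(Z-Z_s)u\|^2-4\|\Pi(wu)\|^2 .
\]
The multiplier $\Pi$ is bounded by a constant times the modulus of the
multiplier for averaging over a ball of radius $1/(Q\kappa)$. The Schwarz
inequality on each ball gives
$\|\Pi(wu)\|^2\le CQ^6\int\av{w^2}_z\av{u^2}_z\,dz$. Because
$\av{u^2}_z\le e^{CT}U_z$, the mean of this term is harmless by (\ref{UW}) if
$c_1$ is small enough. Up to harmless terms, the last term of (\ref{key}) is
therefore at least $-4\Lambda^2e^{-2(t-s)}N$.

For the middle term we write $V/g=Z^2-1+w\phi+wZ$ in (\ref{Gw}) and apply
(\ref{lin}) to $j$:
\[
|\Gamma_w|\le e^{CT}\left(G+\stn{hw}+\stn{hwZ}\right),\qquad
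G=\stn{A^{-1/2}[h(Z^2-1)]} .
\]
Wick's theorem gives
$\E G^2\le2\sup_k\epsilon L^{-3}\sum_qA(q)^{-1}{\cal B}(k+q)\le C\kappa^{1/2}$,
as is seen by splitting the sum at $|k+q|=\kappa^{1/2}$. Since all moments of $G$
are comparable, $G\le\kappa^{1/5}$ apart from a tiny field. By (\ref{apriori})
and Gaussian tails, $\stn{hwZ}\le\Lambda\stn{hw}$ apart from a tiny field. Times
$t-t'<\kappa^{20}$ contribute $O(\kappa^5)$ to $\iint h^2$, so their share of
$\stn{hw}$ is tiny as well. Let $h_1$ be $h$ with these times removed.

To estimate $\stn{h_1w}$ we need the range of $h$. In infinite space
\[
e^{-tA}(x)=\frac1{4\pi^2i|x|}\int_{-\infty}^\infty k\,e^{ik|x|-tA(k)}dk .
\]
Shift $k$ to $k+i\kappa/4$, where the real part of $A$ is at least $A(k)/2$. The
kernel is then bounded by $C\kappa t^{-1/2}e^{-t/2-\kappa|x|/4}/|x|$. Summing
over periodic images and using $\chi(x)\le e^{\alpha\kappa|x-x'|}\chi(x')$, we
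find
\begin{equation}
\chi(x)\,h^2\le C\,\frac{e^{-(t-t')}}{t-t'}\,\rho(x-x')\,\chi(x'),\qquad
\rho(x)=\frac{\kappa}{|x|^2},
\label{kernel}
\end{equation}
with distances measured on the torus. Convolution with $\rho$ obeys
\begin{equation}
\|\rho*f^2\|^2\le C\kappa^3\Lambda\,\|f\|^2\|f\|_A^2 .
\label{trace}
\end{equation}
This follows from a trace estimate of Agmon-H\"ormander type\cite{ah}. Split
$f=f_1+f_2+f_3$ according to which component $k_i$ is largest in magnitude. In
the $i$th region $\int dk_i/A\le C\kappa$, so the integral of $f_i^2$ over any
plane $x_i={\rm const}$ is at most $C\kappa\|f\|_A^2$. The integral of $f^2$ over
a ball of radius $R$ is thus at most $C\kappa R\|f\|_A^2$. Sum over dyadic
radii between $1$ and $1/\kappa$, use (\ref{sob}) at shorter distances, and use
$1/|x-x'|\le\kappa$ at longer ones. The result is
$\int f(x')^2|x-x'|^{-1}dx'\le C\kappa\Lambda\|f\|_A^2$. Since
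$\rho*\rho\le C\kappa^2/|x|$, this proves (\ref{trace}).

The time factor in (\ref{kernel}) has integral at most $C\Lambda$ over
$t-t'>\kappa^{20}$. The Schwarz and Young inequalities, followed by
(\ref{trace}) and (\ref{lin}), give
\[
\iint\chi_z^3u^2\,\stn{h_1w}^2
\le C\Lambda\,\Omega^{1/2}W_z^2\Big(\int_s^{s+T}\|\rho*(\chi_zu)^2\|^2\Big)^{1/2}
\le e^{CT}\,\Omega\,U_zW_z^2 ,
\]
where we have used $\Omega\kappa^3\le C$. We integrate over $z$ and use
(\ref{UW}). One more application of the Schwarz inequality shows that
$\E\int u^2\stn{h_1w}$ is harmless, and with it the middle term of (\ref{key}).

Inserting (\ref{key}) into (\ref{N}), we have shown that
\[
N'\le-\left[2-C\Lambda^2e^{-2(t-s)}\right]N+\mbox{harmless terms}.
\]
We use this for $t\ge s+\ln\Lambda$ and the bound $N'\le5N$ before that time.
Then
\[
N(s+T)\le\left(C\Lambda^7e^{-2T}+e^{CT-cs}\right)N(s)+\mbox{negligible}.
\]
For small $\kappa$ the bracket is at most $e^{-(2-\delta)T}$ once $s\ge n_0T$,
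where the integer $n_0$ depends only on $\delta$. Iteration gives
$N(nT)\le Ce^{7n_0T-(2-\delta)nT}$ plus a negligible quantity. Fix an integer
$n>8n_0/\delta$. Since $e^{-2nT}$ is only a power of $\Lambda$, we obtain
$N(nT)\le e^{-2(1-\delta)(nT+1)}$ for small $\kappa$. The Markov property and
(\ref{N}) now give (\ref{main}) with $M\le\Lambda^C$. This completes the proof
of (B), and hence of (A).

It remains to derive the consequences stated earlier, for which we return to the
original units. Integrating (\ref{main}) along the segment between two initial
configurations shows that solutions driven by the same noise satisfy
\begin{equation}
\E\|\phi(t)-\phi'(t)\|^2\le Me^{-2\gamma t}\|\phi(0)-\phi'(0)\|^2 .
\label{sync}
\end{equation}
For $\tau\le0$ we may apply this from time $1/r$ and use (\ref{apriori}). The
mean square difference per unit volume is then at most
$C\sigma Me^{-2\gamma t}$ for $t\ge1/r$, whatever the initial states. Taking
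$\phi'$ in equilibrium excludes persistent aging after any preparation.

If $P_t$ is the Markov semigroup, (\ref{main}) also gives
$\|\nabla P_tf\|^2\le Me^{-2\gamma t}P_t\|\nabla f\|^2$ for smooth observables
$f$. The Dirichlet form of $P_tf$ thus decays as $e^{-2\gamma t}$. The generator
is self-adjoint in equilibrium, so it has no relaxation rates in $(0,\gamma)$,
and the rate zero is simple by (\ref{sync}). Hence every normalized connected
autocorrelation function is at most $e^{-\gamma t}$.

In the other direction, $C_k(t)/C_k(0)$ is a mixture of exponentials whose mean
rate is the inverse structure factor $1/S(k)$. By Jensen's inequality it is at
least $e^{-t/S(k)}$. Integration by parts in the Gibbs measure and the Schwarz
inequality give
\[
1/S(k)\le\tau+k_0^{-2}(k^2-k_0^2)^2+\tfrac12\lambda\,\E\phi^2 .
\]
For small $g$, the Brascamp-Lieb inequality\cite{bl} (the covariance is at most
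the inverse of a lower bound on the Hessian) gives $\E\phi^2\le\sigma/(1-g)$.
For $g$ bounded away from zero we start the dynamics in equilibrium. Then
(\ref{apriori}) gives $\E\phi^2\le C\sigma$, and in case (B)
Eq.~(\ref{close}) gives $\E\phi^2/\sigma\to1$ as $\kappa\to0$. This proves
(\ref{twosided}). It also shows that in case (A) the gap lies between $c_0r$ and
$Cr$.

Finally, (\ref{hartree}) gives $\sigma\approx k_0^2/(4\pi\sqrt r)$ for small
$\kappa$ and $\sigma\approx k_0^{3/2}r^{-1/4}/(4\sqrt2\pi)$ for large $\kappa$.
The first form gives $r\approx g^{-2/3}\tau_*$, and hence the boundary quoted for
case (B). Together they show that the value $r_0$ of $r$ at $\tau=0$ is
comparable to $\max\{(\lambda k_0^2)^{2/3},(\lambda k_0^{3/2})^{4/5}\}$. Since
$r\ge r_0+\tau$ for $\tau<0$, case (A) contains $\tau\ge-c_0r_0/2$.

These results do not decide the question at every temperature. We have not
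evaluated $c_0$ or $\kappa_\delta$, and the coldest states simulated in
\cite{gr,reply}, including the quenches below $\tau_{\rm tr}$, lie outside our
range. What we have shown is that a glass, if (\ref{H}) has one, requires $-\tau$
to grow at least as $\lambda^{4/5}$ at strong coupling. The hard-spin limit
$\tau\propto-\lambda$ remains open. We also do not claim that the number $7/3$ is
optimal. It is needed only for the approach of $\phi$ to the Hartree field,
since the second step works for any bounded $g$. A better Lyapunov function than
$\av{w^2}$ might carry (\ref{main}) down to the temperature at which lamellae
first become metastable, beyond which we would not expect rapid relaxation from
every initial state.

\renewcommand\refname{}
\end{document}
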